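# The lag groupoid of a self-similar graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Exel and Pardo describing the C\*-algebra of a self-similar graph by a groupoid of tail equivalence with lag. The hypotheses of residual freeness and countability turn out to be unnecessary.

*2020 Mathematics Subject Classification:* 46L05, 46L55. *Key words and phrases:* self-similar graph, corona group, étale groupoid, groupoid C\*-algebra.

## 1. Introduction

This note is devoted to a direct proof of the main theorem of Exel and Pardo's paper [EP]. From an action of a group $G$ on a finite graph $E$ and a one-cocycle $\varphi$, they build a C\*-algebra $\mathcal O_{G,E}$ by generators and relations, generalizing algebras of Katsura [K] and Nekrashevych [N]. They also build a groupoid $\mathcal G_{G,E}$, whose arrows consist of two infinite paths and a *lag* involving the corona group of $G$. Their theorem [EP: Theorem 9.5], published as [EP2: Theorem 9.6], asserts that
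$$\mathcal O_{G,E}\cong C^*(\mathcal G_{G,E}),\tag{1.1}$$
provided $G$ is countable and the data are *residually free*, a condition now usually called *pseudo free*.

The original proof passes through an inverse semigroup. One shows that $\mathcal O_{G,E}$ is universal for its tight representations, obtains a groupoid of germs from the general theory in [E], computes the tight spectrum, and identifies the germs with the arrows of $\mathcal G_{G,E}$. Groupoid models have since been obtained in wider settings, for instance by Spielberg [Sp], Miller and Steinberg [MS], and Meyer [M]. To deduce (1.1) from these one still has to identify the model with $\mathcal G_{G,E}$. Li and Yang [LY] work with the lag groupoid itself, and prove (1.1) for amenable $G$ by a uniqueness theorem for product systems.

The shortest earlier route known to us, and the closest to ours, goes through Steinberg algebras. Simplifying an argument from [HPSS], Larki [L] proves the algebraic analogue of (1.1) by a graded uniqueness theorem, assuming residual freeness and taking the topology of the groupoid from work of Li and Yang. One may then invoke the theorem that the C\*-algebra of an ample groupoid is the universal completion of its Steinberg algebra [St], [CZ], [Ne].

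The proof below rests on one computation. Suppose that an arrow $(\eta;\breve{\mathbf g},k;\zeta)$ lies in the basic set attached to the monomial $s_\alpha u_gs_\beta^*$. Then, for all large $n$,
$$(s_\alpha u_gs_\beta^*)\,(s_{\zeta|_n}s_{\zeta|_n}^*)=s_{\eta|_{n+k}}\,u_{\mathbf g_{n+k+1}}\,s_{\zeta|_n}^*.\tag{1.2}$$
The right-hand side eventually depends only on the arrow. Read as an identity between subsets of the groupoid, (1.2) yields the étale topology. Read in $\mathcal O_{G,E}$, it shows by compactness that a dense subalgebra of $\mathcal O_{G,E}$ is isomorphic to $C_c(\mathcal G_{G,E})$, and (1.1) follows.

We thus need no tight representations, germs, uniqueness theorem or completion theorem. The only input from groupoid theory is the construction of the C\*-algebra of an étale groupoid. Countability is never used, and residual freeness serves only to make the groupoid Hausdorff.

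Several ingredients are borrowed. All the objects in (1.1), and the map $\Phi$ below, come from [EP]. Our (3.4) is essentially the computation in [EP: Proposition 3.7], and (4.5) takes the place of their result that a germ is determined by its source, range and lag. The plan of sending generators to characteristic functions and inverting this map on $C_c$ goes back to Renault [R] for Cuntz algebras and to [KPRR] for graphs. In the present setting the map appears in [LY] and [L]. The passage from step functions to continuous ones is also familiar; see [St], [Sp] and [CZ]. What we add is that (1.2) alone carries the whole argument.

## 2. The action on infinite paths

**2.1. Standing Hypothesis.** We fix a finite graph $E=(E^0,E^1,r,d)$ with no sources, meaning that the range map $r$ is onto. We also fix a discrete group $G$ acting on $E$ by graph automorphisms, and a map $\varphi:G\times E^1\to G$ such that
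$$\varphi(gh,e)=\varphi(g,he)\varphi(h,e),\qquad \varphi(g,e)x=gx,$$
for all $g,h\in G$, $e\in E^1$ and $x\in E^0$.

Paths $\alpha_1\alpha_2\ldots$ satisfy $d(\alpha_i)=r(\alpha_{i+1})$, and vertices count as paths of length zero. We write $E^n$, $E^*$ and $E^\infty$ for the sets of paths of length $n$, of finite length and of infinite length. The prefix of $\xi\in E^\infty$ of length $n$ is $\xi|_n$, with $\xi|_0=r(\xi)$.

The space $E^\infty$ is compact in the product topology. The *cylinders*
$$Z(\alpha)=\{\xi\in E^\infty:\xi|_{|\alpha|}=\alpha\},\qquad \alpha\in E^*,$$
form a basis of compact open sets. They are nonempty because $E$ has no sources, and any two of them are nested or disjoint.

Let $G^\infty=\prod_{n\ge1}G$. For $g\in G$ and $\xi\in E^\infty$, define $\Phi(g,\xi)\in G^\infty$ and $g\xi$ by
$$\Phi(g,\xi)_1=g,\qquad \Phi(g,\xi)_{n+1}=\varphi\big(\Phi(g,\xi)_n,\xi_n\big),\qquad (g\xi)_n=\Phi(g,\xi)_n\,\xi_n.\tag{2.2}$$
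Every $\Phi(g,\xi)_n$ acts on vertices as $g$ does, so $g\xi$ is an infinite path with range $g\,r(\xi)$.

**2.3. Proposition.** *Let $g,h\in G$ and $\xi\in E^\infty$. Then*

(i) *$1\xi=\xi$ and $\Phi(1,\xi)=1$;*

(ii) *$(gh)\xi=g(h\xi)$ and $\Phi(gh,\xi)=\Phi(g,h\xi)\Phi(h,\xi)$;*

(iii) *$g(e\xi)=(ge)\big(\varphi(g,e)\xi\big)$ and $\Phi(g,e\xi)_{n+1}=\Phi\big(\varphi(g,e),\xi\big)_n$, for every $n\geq1$ and every edge $e$ with $d(e)=r(\xi)$.*

*Proof.* The cocycle identity gives $\varphi(1,e)=1$, whence (i). Point (iii) is read off from (2.2). For (ii), put $a=\Phi(g,h\xi)$ and $b=\Phi(h,\xi)$. Then $a_1b_1=gh$ and, since $b_n\xi_n=(h\xi)_n$,
$$\varphi(a_nb_n,\xi_n)=\varphi\big(a_n,(h\xi)_n\big)\varphi(b_n,\xi_n)=a_{n+1}b_{n+1}.$$
So $ab=\Phi(gh,\xi)$, and $((gh)\xi)_n=a_nb_n\xi_n=(g(h\xi))_n$. $\square$

## 3. The algebra $\mathcal O_{G,E}$ and its monomials

**3.1. Definition.** $\mathcal O_{G,E}$ is the universal unital C\*-algebra with generators $p_x$, $s_e$ and $u_g$, for $x\in E^0$, $e\in E^1$ and $g\in G$, and relations

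(a) $p_x^*=p_x$, and $p_xp_y=\delta_{x,y}\,p_x$;

(b) $p_{r(e)}s_e=s_e=s_ep_{d(e)}$, and $s_e^*s_f=\delta_{e,f}\,p_{d(e)}$;

(c) $u_1=1$, $u_gu_h=u_{gh}$, and $u_g^*=u_{g^{-1}}$;

(d) $u_gp_x=p_{gx}u_g$, and $u_gs_e=s_{ge}u_{\varphi(g,e)}$;

(e) $\sum_{x\in E^0}p_x=1$, and $\sum_{r(e)=x}s_es_e^*=p_x$.

This is [EP: Definition 3.2], since (a), (b) and (e) describe a Cuntz–Krieger $E$-family whose vertex projections add up to $1$. The last requirement is implicit in [EP], where it is used in the proof of Proposition 6.2.

Relations (a–d) involve no sums. We will apply their consequences both to operators and to sets, so we work in a setting that covers both.

**3.2. Definition.** A *system* is a family $\{p_x,s_e,u_g\}$ satisfying (3.1.a–d) in a monoid with zero and involution. Given a system, put $s_x=p_x$ for a vertex $x$, put $s_\alpha=s_{\alpha_1}\cdots s_{\alpha_n}$ for a path of length $n\geq1$, and let $p_\alpha=s_\alpha s_\alpha^*$. The *monomials* of the system are the elements
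$$m_t=s_\alpha u_gs_\beta^*,$$
where $t=(\alpha,g,\beta)$ runs over
$$T=\{(\alpha,g,\beta)\in E^*\times G\times E^*: d(\alpha)=g\,d(\beta)\}.$$

In particular $s_\alpha=m_{(\alpha,1,d(\alpha))}$ and $p_\alpha=m_{(\alpha,1,\alpha)}$ are monomials. By (3.1.a–b), the product $s_\alpha s_\beta$ equals $s_{\alpha\beta}$ if $d(\alpha)=r(\beta)$, and vanishes otherwise. Cancelling one edge at a time, we also get
$$s_\beta^*s_\mu=\begin{cases}s_\nu,&\text{if }\mu=\beta\nu,\\ s_\nu^*,&\text{if }\beta=\mu\nu,\\ 0,&\text{otherwise.}\end{cases}\tag{3.3}$$

**3.4. Lemma.** *In any system, and for any $t=(\alpha,g,\beta)\in T$:*

(i) *$m_t^*=m_{(\beta,g^{-1},\alpha)}$, $\ m_t^*m_t=p_\beta$, and $m_tp_\beta=m_t$;*

(ii) *the product of $m_t$ with any monomial is a monomial or zero;*

(iii) *$m_t\,p_{\beta e}=m_{(\alpha(ge),\,\varphi(g,e),\,\beta e)}$, for every edge $e$ with $r(e)=d(\beta)$.*

*Proof.* Point (i) follows from (3.3) and $u_g^*p_{d(\alpha)}u_g=p_{d(\beta)}$.

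For (ii), consider a nonzero product $(s_\alpha u_gs_\beta^*)(s_\mu u_hs_\kappa^*)$. By (3.3), after taking adjoints if necessary, we may assume that $\mu=\beta\nu$. Repeated use of (3.1.d) gives $u_gs_\nu=s_{\nu'}u_{g'}$, for some $\nu'\in E^*$ and $g'\in G$. The product is therefore
$$s_{\alpha\nu'}\,u_{g'h}\,s_\kappa^*=s_{\alpha\nu'}\,p_{d(\nu')}\,p_{g'h\,d(\kappa)}\,u_{g'h}\,s_\kappa^*.$$
As it is nonzero, the two vertices displayed agree, so it is a monomial.

The triple in (iii) lies in $T$, because $r(ge)=d(\alpha)$ and $d(ge)=\varphi(g,e)d(e)$. Moreover
$$m_t\,p_{\beta e}=s_\alpha u_gs_es_{\beta e}^*=s_\alpha s_{ge}u_{\varphi(g,e)}s_{\beta e}^*.\qquad\square$$

We next single out the subalgebra that will correspond to the compactly supported functions.

**3.5. Proposition.** *There is a unital \*-homomorphism $\pi:C(E^\infty)\to\mathcal O_{G,E}$ with $\pi(1_{Z(\alpha)})=p_\alpha$ for all $\alpha\in E^*$. The space*
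$$\mathcal B=\operatorname{span}\{m_t\,\pi(f):t\in T,\ f\in C(E^\infty)\}$$
*is a dense \*-subalgebra of $\mathcal O_{G,E}$.*

*Proof.* For each $n$, the $p_\alpha$ with $\alpha\in E^n$ are mutually orthogonal projections. Hence $1_{Z(\alpha)}\mapsto p_\alpha$ defines a \*-homomorphism on the finite-dimensional C\*-algebra $\operatorname{span}\{1_{Z(\alpha)}:\alpha\in E^n\}$. By (3.1.e) these maps are unital and $p_\alpha=\sum_{r(e)=d(\alpha)}p_{\alpha e}$, so each extends the previous one. They are contractive and their domains have dense union, which gives $\pi$.

Let $D$ be the range of $\pi$, a commutative C\*-algebra. By (3.4.i–ii), the element
$$m_t^*p_\mu m_t=(s_\mu^*m_t)^*(s_\mu^*m_t)$$
is zero or of the form $p_\nu$. Thus $m_t^*Dm_t\subseteq D$. Since $m_tm_t^*\in D$, every $a\in D$ satisfies
$$a\,m_t=a\,m_tm_t^*m_t=m_t(m_t^*a\,m_t)\in m_tD.$$
Together with (3.4.i–ii), this shows that $\mathcal B$ is a \*-algebra. It contains $p_x$, $s_e$ and $u_g=\sum_xm_{(gx,g,x)}$, so it is dense. $\square$

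## 4. The groupoid $\mathcal G_{G,E}$

The *corona* $\breve G$ is the group obtained from $G^\infty$ by identifying sequences that eventually agree. We write $\breve{\mathbf g}$ for the class of $\mathbf g$, and $\breve\Phi(g,\xi)$ for that of $\Phi(g,\xi)$. The right shift $\mathbf g\mapsto(1,\mathbf g_1,\mathbf g_2,\ldots)$ induces an automorphism $\rho$ of $\breve G$, whose inverse is induced by the left shift.

All our arrows will lie in the groupoid
$$\mathcal P=E^\infty\times(\breve G\rtimes_\rho\mathbb Z)\times E^\infty,$$
whose product is
$$(\eta;a,k;\zeta)(\zeta;b,l;\omega)=(\eta;\,a\rho^k(b),\,k+l;\,\omega).$$
We identify its unit space with $E^\infty$. The range and source of $\gamma=(\eta;a,k;\zeta)$ are denoted by $\mathbf r(\gamma)=\eta$ and $\mathbf d(\gamma)=\zeta$.

The following are the groupoid and the basic sets of [EP: Sections 8 and 9].

**4.1. Definition.** $\mathcal G_{G,E}$ consists of the elements of $\mathcal P$ which can be written as $(\eta;\breve{\mathbf g},i-j;\zeta)$, with $\mathbf g\in G^\infty$ and $i,j\ge0$, in such a way that
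$$\mathbf g_{n+i+1}=\varphi(\mathbf g_{n+i},\zeta_{n+j}),\qquad \eta_{n+i}=\mathbf g_{n+i}\,\zeta_{n+j},\qquad\forall\,n\ge1.\tag{4.1.1}$$
For $t\in T$, the set $\Omega_t$ consists of the elements admitting such an expression with $(\eta|_i,\mathbf g_{i+1},\zeta|_j)=t$.

Taking ranges in $\eta_{i+1}=\mathbf g_{i+1}\zeta_{j+1}$ shows that the triple $(\eta|_i,\mathbf g_{i+1},\zeta|_j)$ always belongs to $T$. So the $\Omega_t$ cover $\mathcal G_{G,E}$. Since (4.1.1) is the recursion (2.2) with shifted indices, we have
$$\Omega_{(\alpha,g,\beta)}=\Big\{\big(\alpha(g\xi);\ \rho^{|\alpha|}(\breve\Phi(g,\xi)),\ |\alpha|-|\beta|;\ \beta\xi\big):\ \xi\in Z(d(\beta))\Big\}.\tag{4.2}$$
In particular, $\mathbf d$ maps this set bijectively onto $Z(\beta)$.

The subsets of $\mathcal P$ form a monoid, in which $VW$ is the set of all defined products $vw$ with $v\in V$ and $w\in W$. Its unit is $E^\infty$, its zero is $\varnothing$, and $V\mapsto V^{-1}$ is an involution. Consider the subsets
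$$S_\alpha=\{(\alpha\xi;1,|\alpha|;\xi):\xi\in Z(d(\alpha))\},\qquad U_g=\{(g\xi;\breve\Phi(g,\xi),0;\xi):\xi\in E^\infty\}.$$

**4.3. Proposition.** *The sets $Z(x)$, $S_e$ and $U_g$ form a system, and they satisfy (3.1.e) with disjoint unions in place of sums. In this system the elements $s_\alpha$, $p_\alpha$ and $m_t$ are the sets $S_\alpha$, $Z(\alpha)$ and $\Omega_t$.*

*Proof.* Relations (3.1.a–b) are immediate from the product of $\mathcal P$, and so are the equalities $S_\alpha=S_{\alpha_1}\cdots S_{\alpha_n}$ and $S_\alpha S_\alpha^{-1}=Z(\alpha)$. The latter gives (3.1.e).

By (2.3.ii),
$$\big(g(h\xi);\breve\Phi(g,h\xi),0;h\xi\big)\big(h\xi;\breve\Phi(h,\xi),0;\xi\big)=\big((gh)\xi;\breve\Phi(gh,\xi),0;\xi\big),$$
so $U_gU_h=U_{gh}$. We have $U_1=E^\infty$ by (2.3.i), and the case $g=h^{-1}$ of the display then gives $U_h^{-1}=U_{h^{-1}}$. This proves (3.1.c).

The first half of (3.1.d) holds because $r(g\xi)=g\,r(\xi)$. For the second, let $h=\varphi(g,e)$, so that $d(ge)=h\,d(e)$. The sets $U_gS_e$ and $S_{ge}U_h$ consist, respectively, of the arrows
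$$\big(g(e\xi);\ \breve\Phi(g,e\xi),1;\ \xi\big)\qquad\text{and}\qquad\big((ge)(h\xi);\ \rho(\breve\Phi(h,\xi)),1;\ \xi\big),$$
for $\xi\in Z(d(e))$. These agree by (2.3.iii).

Finally, multiplying out $S_\alpha U_gS_\beta^{-1}$ gives the right-hand side of (4.2). $\square$

Applying (3.4.i–ii) to this system, we see that the union of the $\Omega_t$ is closed under inverses and products. It also contains every $Z(x)$, and we obtain:

**4.4. Corollary.** *$\mathcal G_{G,E}$ is a subgroupoid of $\mathcal P$ with unit space $E^\infty$.*

We now come to the computation announced in (1.2).

**4.5. Lemma.** *Let $\gamma\in\Omega_t\cap\Omega_{t'}$, and put $\zeta=\mathbf d(\gamma)$. Then, in any system,*
$$m_t\,p_{\zeta|_n}=m_{t'}\,p_{\zeta|_n}$$
*for all sufficiently large $n$.*

*Proof.* Let $t=(\alpha,g,\beta)$. Write $\gamma=(\eta;\breve{\mathbf g},k;\zeta)$, with $\mathbf g$ chosen as in the definition of $\Omega_t$, and put
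$$t_n=(\eta|_{n+k},\ \mathbf g_{n+k+1},\ \zeta|_n),\qquad n\ge|\beta|.$$
Since $k=|\alpha|-|\beta|$, we have $t_{|\beta|}=t$. For $n\ge|\beta|$, equations (4.1.1) say that
$$\eta_{n+k+1}=\mathbf g_{n+k+1}\,\zeta_{n+1},\qquad \mathbf g_{n+k+2}=\varphi(\mathbf g_{n+k+1},\zeta_{n+1}).$$
Hence $m_{t_n}p_{\zeta|_{n+1}}=m_{t_{n+1}}$, by (3.4.iii). Starting from $m_tp_\beta=m_t$, and using $p_{\zeta|_n}p_{\zeta|_{n+1}}=p_{\zeta|_{n+1}}$, we get by induction
$$m_t\,p_{\zeta|_n}=m_{t_n},\qquad\forall\,n\ge|\beta|.$$
The same argument applies to $t'$, with the same $\eta$, $k$ and $\zeta$, and with another representative of $\breve{\mathbf g}$. The two representatives eventually agree, so $t_n=t'_n$ for all large $n$. $\square$

## 5. The topology of $\mathcal G_{G,E}$

A topological groupoid is *étale* if its unit space is locally compact Hausdorff and its source map is a local homeomorphism. The groupoid itself need not be Hausdorff. A *bisection* is a subset on which both range and source are injective.

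**5.1. Proposition.** *The sets $\Omega_t$ form a basis for a topology making $\mathcal G_{G,E}$ an étale groupoid. Each $\Omega_t$ is a compact open bisection, and the unit space $E^\infty$ carries its product topology.*

*Proof.* We use the system of (4.3). Let $t=(\alpha,g,\beta)$, let $\gamma\in\Omega_t$, and put $\zeta=\mathbf d(\gamma)$. The sets
$$\Omega_t\,Z(\zeta|_n),\qquad n\ge|\beta|,\tag{5.1.1}$$
are subsets of $\Omega_t$ containing $\gamma$, and each is of the form $\Omega_{t''}$ by (3.4.ii). By (4.5), every $\Omega_{t'}$ containing $\gamma$ contains one of them. So the $\Omega_t$ form a basis, and (5.1.1) is a neighborhood base at $\gamma$.

The bijection $\mathbf d:\Omega_t\to Z(\beta)$ carries (5.1.1) to the cylinders $Z(\zeta|_n)$. It is therefore a homeomorphism for the product topology on $Z(\beta)$, and $\Omega_t$ is compact. Taking $t=(x,1,x)$, we see that the unit space is open and has the product topology.

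Inversion permutes the basic sets, by (3.4.i). Thus it is continuous, and $\mathbf r$ is also injective on each $\Omega_t$.

Finally, suppose that $\gamma'\in\Omega_{t'}$ and that $\gamma'\gamma$ is defined. By (3.4.ii), $\Omega_{t'}\Omega_t$ is a basic set containing $\gamma'\gamma$, and this arrow has source $\zeta$. So every neighborhood of $\gamma'\gamma$ contains some $\Omega_{t'}\big(\Omega_tZ(\zeta|_n)\big)$. This is the product of a neighborhood of $\gamma'$ and a neighborhood of $\gamma$, whence multiplication is continuous. $\square$

Following [EP: Definition 5.1], call $(G,E,\varphi)$ *residually free* if the conditions $ge=e$ and $\varphi(g,e)=1$, for an edge $e$, force $g=1$. The next result is our only use of this notion.

**5.2. Proposition.** *If $(G,E,\varphi)$ is residually free, then $\mathcal G_{G,E}$ is Hausdorff.*

*Proof.* Suppose that $\Omega_{(\alpha,g,\beta)}$ contains a unit. By (4.2) we have $\alpha=\beta$, and there is a $\xi$ such that $g\xi=\xi$ and $g_n:=\Phi(g,\xi)_n$ is eventually $1$. As $g_n\xi_n=\xi_n$ and $\varphi(g_n,\xi_n)=g_{n+1}$, residual freeness shows that $g_{n+1}=1$ implies $g_n=1$. So $g=1$, and $\Omega_{(\alpha,g,\beta)}=Z(\beta)$.

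Every basic set meeting the unit space is thus contained in it, so the unit space is closed. The diagonal of $\mathcal G_{G,E}\times\mathcal G_{G,E}$ consists of the pairs $(\gamma,\gamma')$ such that $\mathbf r(\gamma)=\mathbf r(\gamma')$ and $\gamma^{-1}\gamma'$ is a unit. It is therefore closed as well. $\square$

## 6. $\mathcal O_{G,E}$ as a groupoid C\*-algebra

We first recall the construction of the C\*-algebra of an étale groupoid $\mathcal G$, in the form used in [EP]; see [E: Section 3] or [Ne: Section 2.1].

The space $C_c(\mathcal G)$ is spanned by the functions which are continuous and compactly supported on some open bisection, and zero outside it. By a partition of unity, the bisections may be taken from any given cover of $\mathcal G$ by open bisections. When $\mathcal G$ is Hausdorff, $C_c(\mathcal G)$ has its usual meaning. It is a \*-algebra under
$$(f*f')(\gamma)=\sum_{\gamma_1\gamma_2=\gamma}f(\gamma_1)f'(\gamma_2),\qquad f^*(\gamma)=\overline{f(\gamma^{-1})}.$$
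It has a largest C\*-seminorm, which the regular representations show to be a norm. The completion in this norm is $C^*(\mathcal G)$.

In our case $C(E^\infty)$ is a unital \*-subalgebra of $C_c(\mathcal G_{G,E})$. For compact open bisections $V$ and $W$, and for $f\in C(E^\infty)$, the definitions give
$$1_V*1_W=1_{VW},\qquad 1_V^*=1_{V^{-1}},\qquad(1_V*f)(\gamma)=1_V(\gamma)\,f(\mathbf d(\gamma)).\tag{6.1}$$
The $\Omega_t$ cover the groupoid, and $\mathbf d$ maps each of them homeomorphically onto a clopen subset of $E^\infty$. Consequently
$$C_c(\mathcal G_{G,E})=\operatorname{span}\{1_{\Omega_t}*f:\ t\in T,\ f\in C(E^\infty)\}.\tag{6.2}$$

It remains to see that every linear relation among these functions also holds in $\mathcal O_{G,E}$.

**6.3. Lemma.** *Let $F\subseteq T$ be finite, and let $f_t\in C(E^\infty)$ for $t\in F$. If $\sum_{t\in F}1_{\Omega_t}*f_t=0$, then $\sum_{t\in F}m_t\,\pi(f_t)=0$ in $\mathcal O_{G,E}$.*

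*Proof.* Fix $\zeta\in E^\infty$. We claim that, for all large $n$,
$$\sum_{t\in F}f_t(\zeta)\,m_t\,p_{\zeta|_n}=0.\tag{6.3.1}$$
If $t=(\alpha,g,\beta)$ and $\zeta\notin Z(\beta)$, the term indexed by $t$ vanishes for $n\ge|\beta|$, by (3.3). For each remaining $t$, the set $\Omega_t$ contains exactly one arrow $\gamma$ with source $\zeta$, and we group the terms according to this arrow. Within the group of $\gamma$, the element $m_tp_{\zeta|_n}$ is independent of $t$ for large $n$, by (4.5). The coefficients in that group add up to
$$\sum_{t\in F:\ \gamma\in\Omega_t}f_t(\zeta)=\Big(\sum_{t\in F}1_{\Omega_t}*f_t\Big)(\gamma)=0,$$
which proves the claim.

Now let $\varepsilon>0$. For each $\zeta$, choose $n$ so large that (6.3.1) holds and that $|f_t-f_t(\zeta)|\le\varepsilon$ on $Z(\zeta|_n)$, for all $t\in F$. From the resulting cover of $E^\infty$ by cylinders, extract a minimal finite subcover $Z(\mu^1),\ldots,Z(\mu^l)$, arising from points $\zeta^1,\ldots,\zeta^l$. Since cylinders are nested or disjoint, this is a partition. The step functions
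$$f_t'=\sum_{i=1}^lf_t(\zeta^i)\,1_{Z(\mu^i)}$$
therefore satisfy $\|f_t-f_t'\|_\infty\le\varepsilon$. By (6.3.1),
$$\sum_{t\in F}m_t\,\pi(f_t')=\sum_{i=1}^l\ \sum_{t\in F}f_t(\zeta^i)\,m_t\,p_{\mu^i}=0.$$
The $m_t$ are partial isometries, so $\big\|\sum_{t\in F}m_t\pi(f_t)\big\|\le|F|\,\varepsilon$. As $\varepsilon$ is arbitrary, the result follows. $\square$

We can now prove [EP: Theorem 9.5], without its two extra hypotheses.

**6.4. Theorem.** *Under (2.1), give $\mathcal G_{G,E}$ the topology with basis $\{\Omega_t\}_{t\in T}$. Then $\mathcal G_{G,E}$ is an étale groupoid, Hausdorff whenever $(G,E,\varphi)$ is residually free, and there is a \*-isomorphism*
$$\Lambda:\mathcal O_{G,E}\to C^*(\mathcal G_{G,E})$$
*such that $\Lambda(s_\alpha u_gs_\beta^*)=1_{\Omega_{(\alpha,g,\beta)}}$ for all $(\alpha,g,\beta)\in T$.*

*Proof.* The assertions about the groupoid are (4.4), (5.1) and (5.2).

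The sets $Z(x)$, $S_e$ and $U_g=\bigcup_x\Omega_{(gx,g,x)}$ are compact open bisections. By (4.3) and (6.1), their characteristic functions satisfy (3.1.a–e). The universal property thus provides a \*-homomorphism $\Lambda$ with $\Lambda(m_t)=1_{\Omega_t}$. We have $\Lambda(\pi(f))=f$ for $f=1_{Z(\alpha)}$, and hence for all $f\in C(E^\infty)$ by linearity and continuity. So
$$\Lambda\big(m_t\,\pi(f)\big)=1_{\Omega_t}*f.$$

By (6.2), $\Lambda$ maps the \*-algebra $\mathcal B$ of (3.5) onto $C_c(\mathcal G_{G,E})$, and by (6.3) it is injective on $\mathcal B$. Therefore $\Lambda(b)\mapsto\|b\|$ is a well-defined C\*-norm on $C_c(\mathcal G_{G,E})$. It is dominated by the largest one, so
$$\|b\|\le\|\Lambda(b)\|\le\|b\|,\qquad\forall\,b\in\mathcal B.$$
Thus $\Lambda$ is isometric on a dense subalgebra and has dense range, so it is an isomorphism. $\square$

**6.5. Remark.** Although germs were not needed above, they are easy to recover. The inverse semigroup $\mathcal S_{G,E}$ of [EP] is $T\cup\{0\}$, with the product computed in the proof of (3.4.ii). Hence $\Omega_t\Omega_{t'}=\Omega_{tt'}$, where $\Omega_0=\varnothing$. Its tight groupoid is described in [EP: (8.2)] as the groupoid of germs $[t,\zeta]$ for its action on $E^\infty$.

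Two germs $[t,\zeta]$ and $[t',\zeta]$ coincide exactly when $t$ and $t'$ have the same product with $(\zeta|_n,1,\zeta|_n)$ for large $n$. These products are the triples $t_n$ and $t_n'$ in the proof of (4.5). The tail of the sequence $(t_n)$ determines, and is determined by, the arrow of $\Omega_t$ with source $\zeta$. Sending $[t,\zeta]$ to that arrow is therefore a multiplicative bijection, which carries the set of germs of each $t$ onto $\Omega_t$. So the identification of the two topological groupoids also holds without residual freeness.
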